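\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Generic energy profiles of H\"older Euler flows:\\ resolution of the Isett--Oh conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Isett and Oh conjectured that, for $\alpha<1/3$, the kinetic energy of a Baire-generic $C^\alpha$ weak solution of the incompressible Euler equation has no regularity beyond the exponent $2\alpha/(1-\alpha)$. We settle this question in every dimension $n\geq 2$. The conjecture is false as stated: the space of $C^\alpha$ solutions contains an open ball of stationary flows. It is true, in a sharp form, in the space of all little H\"older solutions. The proof of the second statement uses convex integration around a base point, as Anjolras did in $L^2$, and carries it out in H\"older norms without loss.
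\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\geq 2$, and let $J$ be either $\R$ or a compact interval of positive length. We consider the incompressible Euler equation
\begin{equation}\label{euler}
\left\{\begin{array}{l}
\partial_t u+\nabla\cdot(u\otimes u)+\nabla p=0\\
\nabla\cdot u=0
\end{array}\right.
\end{equation}
on $J\times\T^n$, with $\T^n=\R^n/\Z^n$. We write $\|\cdot\|_0$ for the supremum norm in space and time, and
\[
\delta_z u(t,x)=u(t,x+z)-u(t,x),\qquad [u]_\alpha=\sup_{z\neq0}\frac{\|\delta_z u\|_0}{|z|^\alpha},\qquad \|u\|_\alpha=\|u\|_0+[u]_\alpha .
\]
Let $X^\alpha$ be the set of continuous weak solutions of \eqref{euler} with $\|u\|_\alpha<\infty$. Let $X^\alpha_0$ be the subset of \emph{little H\"older} solutions, those for which $\|\delta_zu\|_0=o(|z|^\alpha)$ as $z\to0$. Both are complete metric spaces for $\|\cdot\|_\alpha$, and $X^\beta\subset X^\alpha_0$ when $\beta>\alpha$.

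Fix $0<\alpha<1/3$ and set $\theta=\frac{2\alpha}{1-\alpha}$. Isett \cite{IsettTime} proved that the kinetic energy $E_u(t)=\frac12\fint|u(t,x)|^2\,dx$ of any $u\in X^\alpha$ is $\theta$-H\"older. We call $u$ \emph{irregular} if $E_u\notin W^{\theta+\varepsilon,p}(I)$ for all $\varepsilon>0$, all $p\geq1$ and all open intervals $I\subset J$. Isett and Oh \cite[Conjecture 1]{IsettOh2} conjectured that irregular solutions exist and form a residual subset of $X^\alpha$. Since $\theta<1$, the energy of a typical flow would then be monotone on no interval.

For a bounded open interval $I\subset J$ and $h>0$, we measure the variation of the energy by
\[
\omega_I(u,h)=\int_{I\cap(I-h)}|E_u(t+h)-E_u(t)|\,dt .
\]
We prove the following.

\begin{Theo}\label{main}
Let $n\geq2$ and $0<\alpha<1/3$.
\begin{enumerate}
\item There is an open ball of $X^\alpha$ all of whose elements are stationary. In particular, the irregular solutions are not residual in $X^\alpha$.
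\item Let $\sigma$ be a positive function with $\sigma(h)=o(h^\theta)$ as $h\to0$. The solutions satisfying
\[
\limsup_{h\to0}\frac{\omega_I(u,h)}{\sigma(h)}=\infty\qquad\text{for every }I
\]
form a residual subset of $X^\alpha_0$. In particular, the irregular solutions are residual in $X_0^\alpha$.
\item The set $\bigcap_{\beta<1/3}X^\beta$ is dense in $X^\alpha_0$.
\item Every element of $X^\alpha_0$ is a limit of isolated points $u$ of $X^\alpha$ which satisfy $\limsup_{h\to0}h^{-\theta}\omega_I(u,h)>0$ for every $I$, and are thus irregular.
\end{enumerate}
\end{Theo}

\begin{Rem}~
\begin{enumerate}
\item By points 1 and 4, the irregular solutions and their complement both have non-empty interior in $X^\alpha$, so neither behaviour is generic. Since the counterexample is stationary, it persists if one also asks solutions to be continuous in time for the $C^\alpha$ norm.
\item Point 2 is sharp. If $u\in X^\alpha_0$ and $u_\ell$ is its mollification at scale $\ell$, the estimates of \cite{CET} give $E_u-E_{u_\ell}=o(\ell^{2\alpha})$ and $E_{u_\ell}'=o(\ell^{3\alpha-1})$. The choice $\ell^{1-\alpha}=h$ then gives $\omega_I(u,h)=o(h^\theta)$.
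\item Failure of energy conservation is an open condition. Points 2 and 3 therefore yield non-conservative solutions in $\bigcap_{\beta<1/3}X^\beta$, also for $n=2$. For $n=3$ such solutions were constructed in \cite{IsettEndpoint}.
\end{enumerate}
\end{Rem}

Points 2 to 4 come from the idea behind the following result.

\begin{Theo}[\cite{Anjolras}]\label{anj}
Any two weak solutions of the Euler equation in $C^0_tL^2_x$ are joined by a path of weak solutions that is continuous for the strong topology, locally uniformly in time.
\end{Theo}

The idea is to centre convex integration at a \emph{base point}, obtained by mollifying and averaging given weak solutions, and to confine the perturbation to a convex set whose size is dictated by the Reynolds stress of that base point. The new solution is then close to the old ones in a strong norm. Theorem \ref{anj} itself says nothing about H\"older norms, and we do not use it. We prove instead a H\"older version of its mechanism, Theorem \ref{base}, in which the convex constraint bears on increments as well as on values. Roughly, if the base point varies by $\rho$ at scale $\ell$ and has stress $\rho^2$, there is a solution within distance $C\rho$ whose increments below scale $\ell$ are at most $C\rho(|z|/\ell)^\beta$. It is essential that $C$ be independent of $\ell$, because a little H\"older solution gains an arbitrarily slowly decaying factor over $\ell^\alpha$.

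The obstruction in point 1 is that the small scales of a solution are carried by its velocity. Where two solutions have different velocities, their small scales slide past each other, and so cannot remain close in $C^\alpha$ unless they are nearly invariant in the sliding direction.

\paragraph{Comparison with earlier works}
Convex integration for \eqref{euler} goes back to De Lellis and Sz\'ekelyhidi \cite{DLS1,DLS2}. Non-conservative solutions of any exponent below $1/3$ were constructed by Isett \cite{IsettOnsager} for $n=3$, see also \cite{BDSV}, and by Giri and Radu \cite{GiriRadu} for $n=2$. The first steps towards the conjecture were taken in \cite{IsettOh1,IsettOh2}, below the exponent $1/5$.

To our knowledge the closest result is that of De Rosa and Tione \cite{DRT}. For $n=3$ they proved the existence part of the conjecture, and they proved residuality in the closure of $\bigcup_{\beta>\alpha}X^\beta$. They too start the iteration from a mollified solution, and our Baire argument follows theirs. The restriction to limits of smoother solutions reflects the fact that the schemes above lose at each step a factor that grows with the frequency: a small power, or logarithms in \cite{IsettEndpoint}. We remove this loss. As a consequence their space is identified with the whole of $X^\alpha_0$ (Remark \ref{remDRT}), and point 1 shows that it cannot be replaced by $X^\alpha$. Genericity with respect to the initial datum is a different question, see \cite{Galeati}.

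Our scheme borrows several devices. The mollification scale is that of \cite{BDSV}. Time correctors were used in \cite{CheskidovLuo}, and their use to separate the directions of oscillation is due to \cite{GiriRadu}. Second order potentials appear in \cite{IsettOh1}, and the absorption of errors by finitely many Picard iterations goes back to K\"all\'en \cite{Kallen}. The loss is removed by measuring the velocity in $C^\gamma$ with $\gamma<1$, and by writing all linear errors as commutators (Lemma \ref{potential}). On the rigid side, Lemma \ref{frozen} is a weak form of the improved regularity along the flow found in \cite{IsettTime}, see also \cite{ColomboDeRosa}. Shear flows were used to show ill-posedness in H\"older spaces in \cite{BardosTiti,MisiolekYoneda}. All the proofs below are self-contained.

\paragraph{Outline of the article}
Section \ref{s2} states the base point theorem and collects elementary estimates. Section \ref{s3} compares the small scales of two solutions. Section \ref{s4} constructs the oscillations, and Section \ref{s5} iterates them to prove Theorem \ref{base}. Theorem \ref{main} is proved in Section \ref{s6}, and Section \ref{s7} lists some questions.

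\section{Convex integration around a H\"older base point}\label{s2}

\subsection{Notations and statement of the main tool}

We regard fields on a torus as periodic fields on $\R^n$, and $\fint$ is the mean over a period cell. Let $\PP$ be the Leray projector. For a symmetric matrix field $Z$ we set
\[
AZ=\PP\,\nabla\cdot Z .
\]
We write $N=n(n+1)/2$. We fix $\gamma\in(0,1)$, and a non-negative $\psi\in C^\infty_c$ of integral $1$ supported in the ball of radius $1/2$.

\begin{Def}
A \emph{subsolution} is a pair $(v,R)$ of bounded continuous periodic fields on $J\times\R^n$, with $R$ symmetric, such that
\[
\partial_tv+A(v\otimes v+R)=0,\qquad\nabla\cdot v=0
\]
in the sense of distributions. It has \emph{size} $(\rho,\ell)$ if
\[
\|R\|_0\leq\rho^2,\qquad\|\delta_zv\|_0\leq\rho\max(1,|z|/\ell)^\gamma\quad\text{for all }z\in\R^n .
\]
\end{Def}

Weak solutions of \eqref{euler} correspond to $R=0$. Note that $\delta_{-z}\delta_zu(x)=2u(x)-u(x+z)-u(x-z)$.

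\begin{Def}\label{osc}
A field $u$ is \emph{$(\rho,\ell,h)$-oscillating} if the following two properties hold.
\begin{enumerate}
\item[(a)] $E_u(t)-E_u(t+h)\geq\rho^2$ whenever $t,t+h\in J$ and $t/h\in[\frac14,\frac34]+2\Z$.
\item[(b)] Let $1\leq i\leq n$. Every product of a subinterval of $J$ of length $2(N+1)h$ and a ball of radius $\ell$ contains a point $(t,x)$ with the following property: for each unit vector $\nu$ with $|\nu_i|\geq\frac1{2\sqrt n}$, there is $r\in(0,\ell]$ such that $|\delta_{-r\nu}\delta_{r\nu}u(t,x)|\geq\rho$.
\end{enumerate}
\end{Def}

\begin{Theo}\label{base}
Let $0<\beta<\gamma/3$. There are constants $K\geq2$ and $C,c>0$, depending only on $n,\beta,\gamma$, with the following property. Let $(v,R)$ be a subsolution on $J\times\T^n$ of size $(\rho,\ell)$, with $\ell\leq1$, and set
\[
\ell_q=K^{-q}\ell,\qquad\rho_q=K^{-\beta q}\rho,\qquad h_q=c\,\ell_q/\rho_q .
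\]
Then there exists $u\in X^\beta$ such that
\begin{enumerate}
\item $\|u-v\|_0\leq C\rho$;
\item $\|\delta_zu\|_0\leq C\rho\,(|z|/\ell)^\beta$ for $|z|\leq\ell$;
\item $u$ is $(\rho_q,\ell_q,h_q)$-oscillating for every $q\geq0$.
\end{enumerate}
\end{Theo}

\subsection{Elementary estimates}

\begin{Lem}\label{kernel}
There is a tensor-valued kernel $G$ on $\R^n$, with $\int(1+|z|^s)|G(z)|\,dz<\infty$ for all $0\leq s<1$, such that $AZ=G*(1-\Delta)Z$ for every smooth periodic $Z$, whatever its period.
\end{Lem}

\begin{proof}
The symbol $a(\xi)$ of $A$ is homogeneous of degree $1$ and smooth away from the origin. Split $a(\xi)/(1+|\xi|^2)$ with a dyadic partition of unity. The piece supported where $|\xi|\simeq2^j$ has the form $2^{-|j|}a_j(2^{-j}\xi)$, where the $a_j$ are supported in a fixed annulus and have derivatives bounded uniformly in $j\in\Z$. Its inverse Fourier transform $G_j$ therefore satisfies $\int(1+|z|^s)|G_j|\leq C2^{-|j|}(1+2^{-js})$. This is summable for $s<1$, and we take $G=\sum_jG_j$.
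\end{proof}

For a field that is continuous together with all its space derivatives, we write
\[
f=\cO(\varepsilon)\qquad\text{if}\qquad\|\nabla^kf\|_0\leq C_k\,\varepsilon\ \text{ for every }k\geq0 .
\]
The constants $C_k$ may depend on $n$, on $\gamma$ and on the constants in the hypotheses of the statement at hand. They never depend on the period, nor on the supremum norm of the velocity. The plain symbol $O(\varepsilon)$ denotes a bound on the supremum norm only. By Lemma \ref{kernel}, $Z=\cO(\varepsilon)$ implies $AZ=\cO(\varepsilon)$.

\begin{Lem}\label{transport}
Let $b$ be a bounded vector field with $\nabla b=\cO(1)$. Let $D_b=\partial_t+b\cdot\nabla$, and let $\Phi(s;t,x)$ be the position at time $s$ of the trajectory of $b$ through $(t,x)$. On a time interval of length $\tau\leq1$ we have $\nabla\Phi=\cO(1)$. If $D_bf=\cO(\varepsilon)$ on this interval and $f$ vanishes at its initial time, then $f=\cO(\tau\varepsilon)$.
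\end{Lem}

\begin{proof}
Differentiate $\partial_s\Phi=b(s,\Phi)$ in $x$ and apply Gronwall's lemma, by induction on the number of derivatives. The second claim follows from $f(t,x)=\int_{t_0}^t(D_bf)(s,\Phi(s;t,x))\,ds$.
\end{proof}

\section{Geometric analysis}\label{s3}

In this section, constants depend on $n$, on $\alpha$ and on the norms $\|\cdot\|_\alpha$ of the solutions involved.

\subsection{Transport of the small scales}

\begin{Lem}\label{frozen}
Let $u\in X^\alpha$. If $t,t+s\in J$ and $r=|s|+|z|\leq1$, then
\[
\big|u\big(t+s,\,x+z+s\,u(t,x)\big)-u(t,x+z)\big|\leq C\,r^{\alpha+\alpha^2}.
\]
\end{Lem}

\begin{proof}
Let $u_\ell=u*\ell^{-n}\psi(\cdot/\ell)$ for $\ell\leq1$, so that $|u-u_\ell|\leq C\ell^\alpha$ and $|\nabla u_\ell|\leq C\ell^{\alpha-1}$. Let $H=G*(1-\Delta)\psi$ and $H_\ell=\ell^{-n-1}H(\cdot/\ell)$. For a constant vector $U$, the equation and the homogeneity of $A$ give
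\[
(\partial_t+U\cdot\nabla)u_\ell=-H_\ell*\big((u-U)\otimes(u-U)\big).
\]
We evaluate this at a point where $u=U$. As $2\alpha<1$, Lemma \ref{kernel} yields, at every point,
\begin{equation}\label{material}
|(\partial_t+u\cdot\nabla)u_\ell|\leq C\int|H_\ell(y)|\,|y|^{2\alpha}\,dy\leq C\ell^{2\alpha-1}.
\end{equation}
Hence $|\partial_tu_\ell|\leq C\ell^{\alpha-1}$, and the choice $\ell=|s|$ shows that $u$ is $\alpha$-H\"older in time.

Now let $U=u(t,x)$. On the segment $s'\mapsto(t+s',x+z+s'U)$, with $s'$ between $0$ and $s$, we have $|u-U|\leq Cr^\alpha$. If $\ell\leq r$, \eqref{material} shows that the derivative of $u_\ell$ along this segment is at most $Cr^\alpha\ell^{\alpha-1}$. The quantity to be estimated is thus at most $C(\ell^\alpha+r^{1+\alpha}\ell^{\alpha-1})$. We take $\ell=r^{1+\alpha}$.
\end{proof}

\subsection{Comparison of two solutions}

\begin{Prop}\label{slide}
Let $u,v\in X^\alpha$, and set $d=u(t,x)-v(t,x)$. If $t,t+s\in J$ and $|s|+|z|$ is small enough, uniformly in $(t,x)$, then
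\[
|\delta_z\delta_{sd}\,v(t,x)|\leq2\,[u-v]_\alpha|z|^\alpha+C(|s|+|z|)^{\alpha+\alpha^2}.
\]
\end{Prop}

\begin{proof}
Let $y=x+s\,u(t,x)=x+sd+s\,v(t,x)$. We apply Lemma \ref{frozen} to $u$ with the increments $0$ and $z$, and to $v$ with the increments $sd$ and $sd+z$. Up to errors $O((|s|+|z|)^{\alpha+\alpha^2})$, we obtain
\[
\delta_zu(t+s,y)=\delta_zu(t,x),\qquad\delta_zv(t+s,y)=\delta_zv(t,x+sd).
\]
Subtracting gives, up to the same error,
\[
\delta_z\delta_{sd}\,v(t,x)=\delta_z(u-v)(t,x)-\delta_z(u-v)(t+s,y).\qedhere
\]
\end{proof}

\section{Localized oscillating solutions}\label{s4}

In this section fields have period $L\geq1$ in each space variable. The parameter $\Lambda$ is larger than a constant independent of $L$, and
\[
\tau=\Lambda^{\gamma-1}.
\]

\subsection{Potentials}

For a vector field $y$, set
\[
\cD y=\Delta y-\nabla(\nabla\cdot y),\qquad\cS y=\nabla y+\nabla y^T-2(\nabla\cdot y)I_n .
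\]
Then $\cS y$ is symmetric, and
\begin{equation}\label{DS}
\cD y=\PP\Delta y=A\,\cS y .
\end{equation}
Both $A$ and $\cD$ commute with derivatives and produce divergence-free fields. Let $Q$ be one of these two operators, and let $y$ be a symmetric matrix field or a vector field accordingly. For a vector field $b$ we define the symmetric matrix field $T^Q_by$ by
\[
(T^Q_by)^{ij}=M^{ij}+M^{ji},\qquad M^{ij}=b^i(Qy)^j-\big(Q(b^iy)\big)^j .
\]

\begin{Lem}\label{potential}
Let $b$ be divergence-free with $\nabla b=\cO(1)$, and let $w=Qy$. Then
\begin{equation}\label{linear}
\partial_tw+A(b\otimes w+w\otimes b)=Q(D_by)+A\,T^Q_by .
\end{equation}
Moreover $|T^{\cD}_by|\leq C(|y|+|\nabla y|)$. If in addition $[b]_\gamma\leq C$, then $Z=\cO(\varepsilon)$ implies $T^A_bZ=\cO(\varepsilon)$.
\end{Lem}

\begin{proof}
We sum over repeated indices. Since $\nabla\cdot b=0$, we have $\partial_i(Q(b^iy))^j=(Q(b\cdot\nabla y))^j$. Since the range of $Q$ is divergence-free, $\partial_i(Q(b^jy))^i=0$. Therefore
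\[
\nabla\cdot T^Q_by=\nabla\cdot(b\otimes w+w\otimes b)-Q(b\cdot\nabla y),
\]
and applying $\PP$ gives \eqref{linear}. The bound on $T_b^{\cD}$ is the Leibniz rule. Finally, by Lemma \ref{kernel},
\[
b^iAZ-A(b^iZ)=\int G(z)\big(b^i(x)-b^i(x-z)\big)\big((1-\Delta)Z\big)(x-z)\,dz+G*\big(2\nabla b^i\cdot\nabla Z+Z\Delta b^i\big).
\]
The difference $b^i(x)-b^i(x-z)$ is at most $C|z|^\gamma$, and its derivatives in $x$ are bounded. As $(1+|z|^\gamma)G$ is integrable, the right-hand side is $\cO(\varepsilon)$.
\end{proof}

\subsection{Localisation in time}

Let $(\xi_k,m_k)$, $0\leq k<N$, enumerate the pairs $(e_i,e_{i+1})$ for $1\leq i\leq n$, with $e_{n+1}=e_1$, and the pairs $(e_i+e_j,e_i-e_j)$ for $i<j$. Then $\xi_k\cdot m_k=0$, and the $\xi_k\otimes\xi_k$ form a basis of the symmetric matrices. We denote coordinates in this basis by $F=\sum_kF_k\,\xi_k\otimes\xi_k$, and we extend all indices $N$-periodically to $\Z$.

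We cut time into the slabs $I_j=[j\tau,(j+1)\tau)$. Fix $\chi\in C^\infty_c((0,\frac12))$ with $\int\chi^2=1$ and $\chi\geq1$ on $[\frac18,\frac38]$, and set $\chi_j(t)=\chi(t/\tau-j)$. The next proposition replaces a general stress by one that has rank one on each slab, up to a small error.

\begin{Prop}\label{local}
Let $(v,R)$ be a subsolution with $[v]_\gamma\leq C$, $\nabla v=\cO(1)$ and $R=\cO(1)$. There exist a subsolution $(\bar v,\bar R)$, a periodic vector field $B$, and on each slab a function $\phi$, such that:
\begin{enumerate}
\item $\bar v-v=\cO(\tau)$, $E_{\bar v}-E_v=O(\tau)$ and $\bar R=\frac12B\otimes B+\cO(\Lambda^{-1})$;
\item on $I_j$, the function $\phi-m_j\cdot x$ is periodic, $D_{\bar v}\phi=0$, $\nabla\phi=m_j+\cO(\tau)$ and $B\cdot\nabla\phi=0$;
\item $B=\cO(1)$ and $D_{\bar v}B=\cO(\tau^{-1})$; on $I_j$, $B$ vanishes where $\chi_j=0$, and $|B|\geq5$ where $\chi_j\geq1$.
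\end{enumerate}
\end{Prop}

\begin{proof}
Adding a constant matrix to $R$ does not change the equation, so we may assume $R_k\geq7$ for all $k$. If $J\neq\R$, we extend $v$ and $R$ by their values at the endpoints. We construct all fields for $t\in\R$ and restrict them to $J$ at the end. Let $\Phi$ be the flow of $v$.

\emph{Step 1: a corrector depending on an unknown stress.} Let $F=\cO(1)$ be a periodic symmetric matrix field. On the window $\Omega_j=[j\tau,(j+N)\tau]$, set
\[
f_j(t,x)=\frac1\tau\int_{\Omega_j}F_j\big(s,\Phi(s;t,x)\big)\,ds ,
\]
so that $D_vf_j=0$ and $f_j=\cO(1)$. For each $k$, the windows $\Omega_j$ with $j\equiv k\pmod N$ tile $\R$. On each of them define $Z_k$ by
\[
D_vZ_k=F_k-\chi_j^2f_j,\qquad Z_k(j\tau,\cdot)=0 .
\]
Since $\int\chi_j^2=\tau$, the right-hand side has zero integral over $\Omega_j$ along every trajectory. Thus $Z_k$ also vanishes at the end of the window, and it is $C^1$ in time on all of $\R$. The field $Z=\sum_kZ_k\,\xi_k\otimes\xi_k$ satisfies
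\begin{equation}\label{Zeq}
D_vZ=F-\sum_{j\in\Z}\chi_j^2f_j\,\xi_j\otimes\xi_j ,
\end{equation}
and $Z=\cO(\tau)$ by Lemma \ref{transport}. Set $w=AZ=\cO(\tau)$ and $\bar v=v+w$.

On $I_j$, let $\phi$ solve $D_{\bar v}\phi=0$ with $\phi(j\tau,x)=m_j\cdot x$. By Lemma \ref{transport}, $\nabla\phi=\cO(1)$. Hence
\begin{equation}\label{phase}
D_{\bar v}\nabla\phi=-(\nabla\bar v)^T\nabla\phi=\cO(1),\qquad\nabla\phi=m_j+\cO(\tau).
\end{equation}
For small $\tau$ we have $|\nabla\phi|\geq1/2$, and we can define
\[
\zeta_j=\xi_j-\frac{\xi_j\cdot\nabla\phi}{|\nabla\phi|^2}\nabla\phi=\xi_j+\cO(\tau).
\]
By \eqref{linear}, $\bar v$ is a subsolution with stress $\bar R=R-D_vZ-T^A_vZ-w\otimes w$. By \eqref{Zeq} this reads
\begin{equation}\label{Rbar}
\bar R=\sum_j\chi_j^2f_j\,\zeta_j\otimes\zeta_j+\cN(F)-F,
\end{equation}
where
\[
\cN(F)=R-T^A_vZ-w\otimes w+\sum_j\chi_j^2f_j\,(\xi_j\otimes\xi_j-\zeta_j\otimes\zeta_j).
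\]
At each time at most one term of these sums is non-zero.

\emph{Step 2: choice of $F$.} The estimates above and Lemma \ref{potential} give $\cN(F)=R+\cO(\tau)$. We claim that
\begin{equation}\label{contract}
F=\cO(1),\quad\widetilde F=\cO(1),\quad F-\widetilde F=\cO(\varepsilon)\quad\Longrightarrow\quad\cN(F)-\cN(\widetilde F)=\cO(\tau\varepsilon).
\end{equation}
Indeed $f_j$, $Z$ and $w$ depend linearly on $F$, so their differences are $\cO(\varepsilon)$, $\cO(\tau\varepsilon)$ and $\cO(\tau\varepsilon)$ respectively. Next, $D_{\bar v}(\phi-\widetilde\phi)=-(w-\widetilde w)\cdot\nabla\widetilde\phi$, so $\phi-\widetilde\phi$ and $\zeta_j-\widetilde\zeta_j$ are $\cO(\tau^2\varepsilon)$. Together with $\zeta_j-\xi_j=\cO(\tau)$, this proves \eqref{contract}.

Set $F^{(0)}=R$ and $F^{(i+1)}=\cN(F^{(i)})$. By induction, $F^{(i)}=R+\cO(\tau)$ and $F^{(i+1)}-F^{(i)}=\cO(\tau^{i+1})$, with constants depending on $i$. We stop at the first $i$ with $(i+1)(1-\gamma)\geq1$, and take $F=F^{(i)}$. The number of iterations depends only on $\gamma$, so only finitely many smallness conditions on $\tau$ have been used. We obtain
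\[
\cN(F)-F=\cO(\Lambda^{-1}),\qquad F_k\geq6,\qquad f_j\geq6N\geq18 .
\]

\emph{Step 3: conclusion.} On $I_j$ set $B=\chi_j\sqrt{2f_j}\,\zeta_j$. The formula for $\bar R$ in point 1 is then \eqref{Rbar}. Also
\[
E_{\bar v}-E_v=-\fint\nabla v:Z+\frac12\fint|w|^2=O(\tau).
\]
Point 2 holds by construction. The bound on $D_{\bar v}B$ follows from $|\chi_j'|\leq C/\tau$, from $D_{\bar v}f_j=w\cdot\nabla f_j$ and from \eqref{phase}. Finally $|\zeta_j|^2\geq3/4$ for small $\tau$, so $|B|^2\geq27$ where $\chi_j\geq1$.
\end{proof}

\subsection{Plane waves}

Choose $\lambda\in[\Lambda,\Lambda+2\pi]$ with $\lambda L\in2\pi\Z$. Then $\cos(\lambda\phi)$ is periodic.

\begin{Prop}\label{wave}
In the setting of Proposition \ref{local}, there is a subsolution $(\bar v+W,R')$ such that
\[
W=B\cos(\lambda\phi)+O(\Lambda^{-1}),\qquad\nabla W=O(\Lambda),\qquad R'=O(\Lambda^{-\gamma}),
\]
and $E_{\bar v+W}=E_{\bar v}+\frac14\fint|B|^2+O(\Lambda^{-1})$.
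\end{Prop}

\begin{proof}
Define
\[
y=-\frac{B}{\lambda^2|\nabla\phi|^2}\cos(\lambda\phi),\qquad W=\cD y,\qquad\Sigma=-\frac{B\otimes B}{8\lambda^2|\nabla\phi|^2}\cos(2\lambda\phi).
\]
These fields are $C^1$ in time, because $B$ vanishes near the ends of each slab. As $B\cdot\nabla\phi=0$, the divergence does not fall on the phase:
\begin{equation}\label{divs}
\nabla\cdot y=\cO(\lambda^{-2})\cos(\lambda\phi),\qquad\nabla\cdot\Sigma=\cO(\lambda^{-2})\cos(2\lambda\phi).
\end{equation}
Hence $W=\Delta y+O(\lambda^{-1})=B\cos(\lambda\phi)+O(\lambda^{-1})$, and $\nabla W=O(\lambda)$. Likewise $\Delta\Sigma=\frac12B\otimes B\cos(2\lambda\phi)+O(\lambda^{-1})$. It follows that
\begin{equation}\label{WW}
W\otimes W=\tfrac12B\otimes B+\Delta\Sigma+Y,\qquad Y=O(\lambda^{-1}),
\end{equation}
with $Y$ symmetric.

By \eqref{DS}, $A\Delta\Sigma=\PP\Delta(\nabla\cdot\Sigma)=A\,\cS(\nabla\cdot\Sigma)$. Combining this with \eqref{linear} for $Q=\cD$, we see that $\bar v+W$ is a subsolution with stress
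\[
R'=\big(\bar R-\tfrac12B\otimes B\big)-\cS(D_{\bar v}y)-T^{\cD}_{\bar v}y-\cS(\nabla\cdot\Sigma)-Y .
\]
Since $D_{\bar v}\phi=0$, Proposition \ref{local} and \eqref{phase} give $D_{\bar v}y=\cO(\lambda^{-2}\tau^{-1})\cos(\lambda\phi)$. The second term is therefore $O(\lambda^{-1}\tau^{-1})=O(\Lambda^{-\gamma})$. The other four are $O(\Lambda^{-1})$, by Proposition \ref{local}, Lemma \ref{potential}, \eqref{divs} and \eqref{WW} respectively.

For the energy, $\fint\bar v\cdot W=\fint\Delta\bar v\cdot y=O(\lambda^{-2})$. Averaging the trace of \eqref{WW} gives $\fint|W|^2=\frac12\fint|B|^2+O(\lambda^{-1})$.
\end{proof}

\section{Convex integration}\label{s5}

\subsection{Improvement step}

\begin{Prop}\label{step}
There are constants $C_*,\Lambda_*\geq1$, depending only on $n$ and $\gamma$, such that the following holds. Let $(v,R)$ be a subsolution on $J\times\T^n$ of size $(\rho,\ell)$ with $\ell\leq1$, and let $\Lambda\geq\Lambda_*$. Then there is a subsolution $(v',R')$ on $J\times\T^n$ with
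\begin{gather*}
\|v'-v\|_0\leq C_*\rho,\qquad\sup_t|E_{v'}-E_v|\leq C_*\rho^2,\\
[v']_\gamma\leq C_*\rho\,(\Lambda/\ell)^\gamma,\qquad\|R'\|_0\leq C_*\rho^2\Lambda^{-\gamma},
\end{gather*}
and $v'$ is $(2\rho,\ell,h)$-oscillating for $h=\frac12\Lambda^{\gamma-1}\ell/\rho$.
\end{Prop}

\begin{proof}
We replace $(v,R)$ by $(\rho^{-1}v,\rho^{-2}R)(\ell t/\rho,\ell x)$. This reduces the statement to the case $\rho=\ell=1$, with period $L\geq1$ and $h=\tau/2$.

\emph{Step 1: the base point.} Set $v_\psi=v*\psi$ and $R_\psi=R*\psi+\Gamma$, where
\[
\Gamma=(v\otimes v)*\psi-v_\psi\otimes v_\psi=\frac12\iint\psi(x-y)\psi(x-y')\big(v(y)-v(y')\big)^{\otimes2}\,dy\,dy' .
\]
Then $(v_\psi,R_\psi)$ is a subsolution. Since $v$ varies by at most $1$ over distances at most $1$, we have
\[
\|v_\psi-v\|_0\leq1,\qquad\nabla v_\psi=\cO(1),\qquad R_\psi=\cO(1).
\]
The gradient bound for $|z|\leq1$ and the size condition for $|z|\geq1$ give $[v_\psi]_\gamma\leq C$. Furthermore
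\begin{equation}\label{energies}
E_v-E_{v_\psi}=\frac12\fint\operatorname{tr}\Gamma=O(1),\qquad\frac{d}{dt}E_{v_\psi}=\fint\nabla v_\psi:R_\psi=O(1).
\end{equation}

\emph{Step 2: the perturbation.} Apply Propositions \ref{local} and \ref{wave} to $(v_\psi,R_\psi)$, and let $v'=\bar v+W$. We have $\bar v-v_\psi=\cO(\tau)$, $W=O(1)$ and $\nabla W=O(\Lambda)$. Hence $v'-v=O(1)$ and $[v']_\gamma\leq C\Lambda^\gamma$. Also $R'=O(\Lambda^{-\gamma})$, and
\begin{equation}\label{newenergy}
E_{v'}=E_{v_\psi}+\frac14\fint|B|^2+O(\tau).
\end{equation}
With \eqref{energies}, this proves the four inequalities.

\emph{Step 3: oscillation.} If $t/\tau\in[\frac18,\frac38]+\Z$, then $|B|\geq5$ at time $t$ and $B=0$ at time $t+\tau/2$. By \eqref{energies} and \eqref{newenergy},
\[
E_{v'}(t)-E_{v'}(t+\tau/2)\geq\tfrac{25}4-C\tau\geq4 .
\]
This is property (a) of Definition \ref{osc}.

For property (b), an interval of length $(N+1)\tau$ contains a slab $I_j$ with $m_j=e_i$. Choose $t\in I_j$ with $\chi_j(t)\geq1$. Since $\partial_i\phi\geq1/2$ and $\lambda$ is large, any ball of radius $1$ contains a point $x$ with $\lambda\phi(t,x)\in2\pi\Z$. If $|\nu|=1$ and $|\nu_i|\geq\frac1{2\sqrt n}$, then $|\nu\cdot\nabla\phi|\geq\frac1{4\sqrt n}$ for small $\tau$. Set
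\[
r=\frac{\pi}{\lambda\,|\nu\cdot\nabla\phi(t,x)|}=O(\Lambda^{-1}),
\]
so that $r\leq1$ for large $\Lambda$. Taylor's formula gives $\cos(\lambda\phi(t,x\pm r\nu))=-1+O(\Lambda^{-1})$. As $\nabla\bar v$ and $\nabla B$ are bounded,
\[
\delta_{-r\nu}\delta_{r\nu}v'(t,x)=4B(t,x)+O(\Lambda^{-1}),
\]
which has norm at least $2$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{base}]
Define $\Lambda$ by $\Lambda^\gamma=C_*K^{2\beta}$, and set $c=\frac12\Lambda^{\gamma-1}$. Since $\gamma>3\beta$, we can fix $K$ so large that
\[
\Lambda\geq\Lambda_*,\qquad K^{\gamma-3\beta}\geq C_*^2,\qquad K^\beta\geq8C_* .
\]
Let $(v_0,R_0)=(v,R)$. If $(v_q,R_q)$ has size $(\rho_q,\ell_q)$, Proposition \ref{step} gives a subsolution $(v_{q+1},R_{q+1})$ with
\[
\|R_{q+1}\|_0\leq K^{-2\beta}\rho_q^2=\rho_{q+1}^2,\qquad[v_{q+1}]_\gamma\leq C_*^2K^{2\beta}\rho_q\ell_q^{-\gamma}\leq\rho_{q+1}\ell_{q+1}^{-\gamma}.
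\]
It has size $(\rho_{q+1},\ell_{q+1})$, so the construction continues with the same $\Lambda$.

The sequence $v_q$ converges uniformly and $R_q\to0$ uniformly. The limit $u$ is a continuous weak solution, and summing the geometric series gives
\begin{equation}\label{tails}
\|u-v_q\|_0\leq2C_*\rho_q,\qquad\sup_t|E_u-E_{v_q}|\leq2C_*\rho_q^2 .
\end{equation}
The case $q=0$ is point 1. If $\ell_{q+1}\leq|z|\leq\ell_q$, then
\[
\|\delta_zu\|_0\leq\|\delta_zv_q\|_0+4C_*\rho_q\leq5C_*\rho_q\leq5C_*K^\beta\rho\,(|z|/\ell)^\beta .
\]
This is point 2, and it shows that $u\in X^\beta$.

Finally, $v_{q+1}$ is $(2\rho_q,\ell_q,h_q)$-oscillating. By \eqref{tails}, replacing $v_{q+1}$ by $u$ changes energy differences by at most $4C_*\rho_{q+1}^2\leq\rho_q^2$, and second differences by at most $8C_*\rho_{q+1}\leq\rho_q$. This gives point 3.
\end{proof}

\section{Construction of open and residual sets}\label{s6}

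We first take an exact solution as the base point.

\begin{Lem}\label{approx}
Let $\alpha\leq\beta<1/3$, and fix $\gamma\in(3\beta,1)$. Let $v\in X^\alpha_0$ and $\eta>0$. For all small $\ell$, the pair $(v,0)$ has size $(\eta\ell^\alpha,\ell)$, and the solution $u\in X^\beta$ given by Theorem \ref{base} satisfies
\[
\|u-v\|_\alpha\leq C\eta ,
\]
where $C$ depends only on $n,\beta,\gamma$. Moreover, $\omega_I(u,h_q)\geq\frac18|I|\rho_q^2$ whenever $h_q\leq|I|/6$.
\end{Lem}

\begin{proof}
Choose $r_0\leq1$ such that $\|\delta_zv\|_0\leq\eta|z|^\alpha$ for $|z|\leq r_0$, and let $\ell\leq r_0$. Since $\gamma>\alpha$, the size condition holds for $|z|\leq r_0$. It holds for $|z|\geq r_0$ as soon as $2\|v\|_0\leq\eta\ell^{\alpha-\gamma}r_0^\gamma$, which is the case for small $\ell$.

Theorem \ref{base} gives $\|u-v\|_0\leq C\eta\ell^\alpha$, and hence $\|\delta_z(u-v)\|_0\leq2C\eta|z|^\alpha$ for $|z|\geq\ell$. For $|z|\leq\ell$,
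\[
\|\delta_z(u-v)\|_0\leq C\eta\ell^\alpha(|z|/\ell)^\beta+\eta|z|^\alpha\leq(C+1)\eta|z|^\alpha .
\]
For the last claim, the times allowed in Definition \ref{osc}(a) fill a subset of $I\cap(I-h_q)$ of measure at least $\frac14(|I|-h_q)-\frac12h_q\geq\frac18|I|$.
\end{proof}

Eliminating $\ell_q$ between $\rho_q=\eta\ell_q^\alpha$ and $h_q=c\,\ell_q/\rho_q$, we find
\begin{equation}\label{scaling}
\rho_q^2=\eta^2(\eta/c)^\theta\,h_q^\theta .
\end{equation}
This holds for $q=0$ in all cases, and for every $q$ if $\beta=\alpha$.

Recall also that $E_u\in W^{s,p}(I)$, with $s>\theta$, $p\geq1$ and $I$ bounded, implies $\omega_I(u,h)=O(h^{s'})$ for some $s'>\theta$. Hence $u$ is irregular as soon as
\begin{equation}\label{criterion}
\limsup_{h\to0}\ h^{-\theta}|\log h|\,\omega_I(u,h)=\infty\qquad\text{for every }I .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Point 1.} The Weierstrass function $g(y)=\sum_{k\geq0}2^{-k\alpha}\cos(2\pi2^ky)$ is $\alpha$-H\"older. The shear flow
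\[
v(x)=\big(g(x_1)+\dots+g(x_{n-1})\big)\,e_n
\]
is a stationary element of $X^\alpha$, with zero pressure. Let $y$ be a dyadic rational and $r=2^{-m-1}$. In the identity
\[
2g(y)-g(y+r)-g(y-r)=2\sum_{k\geq0}2^{-k\alpha}\cos(2\pi2^ky)\big(1-\cos(2\pi2^kr)\big),
\]
the terms with $2^ky\in\Z$ are non-negative, and the finitely many others are $O(r^2)$. Keeping the term $k=m$, for large $m$, we get
\begin{equation}\label{weier}
2g(y)-g(y+r)-g(y-r)\geq4r^\alpha-C_y\,r^2 .
\end{equation}

Let $u\in X^\alpha$ with $\|u-v\|_\alpha<2$, and let $i<n$. Take $t$ in the interior of $J$ and $x$ with $x_i$ dyadic. Suppose that $d=u(t,x)-v(x)$ has $d_i\neq0$. For $s=r/d_i$ and $z=-re_i$ we have
\[
\delta_z\delta_{sd}\,v(x)=\big(2g(x_i)-g(x_i+r)-g(x_i-r)\big)\,e_n .
\]
Proposition \ref{slide} and \eqref{weier} give $4r^\alpha\leq2[u-v]_\alpha r^\alpha+o(r^\alpha)$ as $m\to\infty$, a contradiction. So $u_i$ vanishes on a dense set, hence everywhere.

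Thus $u=u_ne_n$, and incompressibility gives $\partial_nu_n=0$. Then $\nabla\cdot(u\otimes u)=0$, and $\partial_tu=-A(u\otimes u)=0$. The ball of centre $v$ and radius $2$ therefore contains only stationary solutions. Their energy is constant, so the irregular solutions are not dense. By Baire's theorem they are not residual.

\emph{Point 2.} For an open interval $I\subset J$ with rational endpoints and an integer $M\geq1$, the set
\[
\mathcal F_{I,M}=\big\{u\in X^\alpha_0:\ \omega_I(u,h)\leq M\sigma(h)\ \text{ for all }0<h\leq1/M\big\}
\]
is closed. Let $v\in X^\alpha_0$ and $\eta>0$, and apply Lemma \ref{approx} with a fixed $\beta\in(\alpha,1/3)$. We obtain $u\in X^\beta\subset X^\alpha_0$ with $\|u-v\|_\alpha\leq C\eta$. As $\ell\to0$ we have $h_0=c\,\ell^{1-\alpha}/\eta\to0$, and \eqref{scaling} gives
\[
\omega_I(u,h_0)\geq\tfrac18|I|\,\eta^2(\eta/c)^\theta h_0^\theta>M\sigma(h_0)
\]
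for small $\ell$. Hence $\mathcal F_{I,M}$ has empty interior. Since $\omega_I$ increases with $I$, every solution outside the countable union of these sets has the stated property. The choice $\sigma(h)=h^\theta/|\log h|$ near $0$ gives \eqref{criterion}.

\emph{Point 3.} Let $\alpha=\beta_0<\beta_1<\cdots$ increase to $1/3$, let $u_0\in X^\alpha_0$ and let $\varepsilon>0$. Given $u_k\in X_0^{\beta_k}$, we apply Lemma \ref{approx} with the exponents $\beta_k$ and $\beta_{k+2}$. It provides $u_{k+1}\in X^{\beta_{k+2}}\subset X_0^{\beta_{k+1}}$ with $\|u_{k+1}-u_k\|_{\beta_k}\leq2^{-k}\varepsilon$. Since $\|\cdot\|_{\beta}\leq3\|\cdot\|_{\beta'}$ for $\beta\leq\beta'$, the sequence $(u_k)_{k\geq j}$ converges in $X^{\beta_j}$ for each $j$. Its limit lies within $6\varepsilon$ of $u_0$ in $X^\alpha$.

\emph{Point 4.} Let $v\in X_0^\alpha$ and $\eta>0$, and apply Lemma \ref{approx} with $\beta=\alpha$. Then $\|u-v\|_\alpha\leq C\eta$, and $\rho_q=\eta\ell_q^\alpha$ for all $q$. Since $h_q\to0$, \eqref{scaling} gives $\limsup_{h\to0}h^{-\theta}\omega_I(u,h)>0$ for every $I$. By \eqref{criterion}, $u$ is irregular.

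It remains to show that $u$ is isolated. Let $\widetilde u\in X^\alpha$ be different from $u$, and let $d=\widetilde u-u$. By continuity there are an index $i$ and a non-empty open set $\mathcal U$, relatively compact in $(\operatorname{int}J)\times\R^n$, on which $|d|$ is bounded below and $|d_i|\geq|d|/(2\sqrt n)$. For large $q$, Definition \ref{osc}(b) provides $(t,x)\in\mathcal U$ and $r\in(0,\ell_q]$ such that
\[
|\delta_{-r\nu}\delta_{r\nu}u(t,x)|\geq\eta\ell_q^\alpha,\qquad\nu=d(t,x)/|d(t,x)| .
\]
Proposition \ref{slide}, applied to $\widetilde u$ and $u$ with $s=r/|d(t,x)|$ and $z=-r\nu$, gives
\[
\eta\ell_q^\alpha\leq2[\widetilde u-u]_\alpha\,\ell_q^\alpha+C\ell_q^{\alpha+\alpha^2},
\]
with $C$ independent of $q$. Letting $q\to\infty$, we obtain $[\widetilde u-u]_\alpha\geq\eta/2$.
\end{proof}

\begin{Rem}\label{remDRT}
In \cite{DRT}, $J$ is compact and the closure of $\bigcup_{\beta>\alpha}X^\beta$ is taken for the space-time $C^\alpha$ norm. This makes no difference. Lemma \ref{frozen} gives, for $|s|\leq1$,
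\[
|u(t+s,x)-u(t,x)|\leq\sup_{|z|\leq|s|\,\|u\|_0}\|\delta_zu\|_0+C|s|^{\alpha+\alpha^2}.
\]
A convergent sequence in $X^\alpha_0$ has a common modulus of continuity $o(|z|^\alpha)$ in space. It therefore has one in time too, and converges in the space-time norm. By point 3 of Theorem \ref{main}, the space considered in \cite{DRT} is exactly $X^\alpha_0$.
\end{Rem}

\section{Open questions and perspectives}\label{s7}

\begin{enumerate}
\item By point 4 of Theorem \ref{main}, the analogue of Theorem \ref{anj} fails in $X^\alpha$. We do not know whether $X^\alpha_0$ is path-connected. Theorem \ref{base} does apply to the average of two solutions $u_0,u_1$, whose stress is $\frac14(u_1-u_0)^{\otimes2}$. However, it comes with a large constant in place of the factor $1/\sqrt2$ that makes the dyadic iteration of \cite{Anjolras} converge.

\item The constants in Theorem \ref{base} degenerate as $\beta\to1/3$, and we obtain nothing on the existence of non-conservative solutions in $X^{1/3}$.

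\item Our counterexample uses the norm topology. A closed bounded subset of $X^\alpha$ of the form $\{\|u\|_\alpha\leq M\}$ is also complete for uniform convergence, and one may ask whether the irregular solutions are residual in it. Our construction does not preserve the bound $M$.
\end{enumerate}

\end{document}
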